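# The Cutoff Point for Two-Stage Group Testing and the Optimality of Dorfman's Procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem of classifying $n$ items, each independently defective with probability $p$, by two stages of pooled tests is studied. Pools may overlap arbitrarily, and the cost is the expected number of tests. Individual testing is known to be optimal at every $p$ if one stage is allowed, and exactly for $p\ge(3-\sqrt5)/2$ if three or more stages are allowed. We settle the remaining case: with two stages and $n\ge 3$, individual testing is optimal if and only if $p\ge 1-3^{-1/3}\approx0.3066$. We also prove that Dorfman's procedure with pools of size three is optimal among all two-stage procedures when $0.21\le p\le 1-3^{-1/3}$ and $3$ divides $n$. The obstacle in both results is that overlapping pools can identify defective items in the first stage. We control this gain by a charging argument that reduces the problem to the pools through a single item. When defectives are rare, we show that the optimal cost is
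$$\frac{np}{\ln^2 2}\Big(\ln\frac1p+1+2\ln\ln2+o(1)\Big),$$
which determines the second-order term left open by Mézard and Toninelli. The results at constant $p$ extend asymptotically to procedures with vanishing error probability.

## I. Introduction

Two-stage group testing goes back to Dorfman [1]. His procedure tests disjoint pools and then retests every member of each positive pool. It beats individual testing exactly when the prevalence $p$ is below
$$p_c:=1-3^{-1/3}\approx 0.3066,$$
and its best pool size was found by Samuels [2]. Ungar [3] proved that individual testing is optimal among all adaptive procedures exactly when $p\ge(3-\sqrt5)/2\approx0.382$. Below this cutoff point, three stages suffice to beat it. With one stage, individual testing is optimal at every constant $p$ [4].

General two-stage procedures, whose pools may overlap, were studied by Berger and Levenshtein [5]. Mézard and Toninelli [6] found the leading term of the optimal cost for small $p$. They showed that the coefficient of the next term, of order $np$, lies between $(1+2\ln\ln2)/\ln^22\approx0.556$ and $2$. Overlapping designs at constant $p$ are analyzed in [7], [8] and surveyed in [9]. Among the schemes compared by Aldridge [8], individual testing is best above $p_c$, and Dorfman's procedure is best on an interval below $p_c$. Optimality among all two-stage procedures is not established there for either range, apart from what follows from Ungar's theorem.

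In this paper, we prove that the cutoff point for general two-stage procedures is $p_c$. We also determine the optimal cost per item for every $p\ge0.21$: it is $\min\{1,\,4/3-(1-p)^3\}$. The lower bounds hold for every $n$ and have no error term.

The difficulty comes from the two kinds of item that a first stage can classify. An item in a negative pool is good. The probability of this event depends only on the pools through that item, and [6] bounds it sharply by a correlation inequality. An item in a positive pool whose other members are all known to be good is defective. This event depends on pools that do not contain the item. It is excluded by definition from the conservative model of [8], but it cannot be ignored: Section VI gives a design that beats Dorfman's procedure only because of it.

To handle the second event, we change the status of the defective item to good, so that the event becomes a property of the negative pools alone. We then charge it to items that lie in at least two negative pools. After this step, each item contributes a concave function of its number of negative pools, and the correlation inequality applies again.

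The same event determines the second-order cost when defectives are rare. We show that a standard random design identifies almost all defectives in its first stage, so the lower bound of [6] is tight to second order. We do not determine the exact optimum at a fixed $p<0.21$.

The paper proceeds as follows. Section II reviews the model and disjoint pools. Section III proves the two optimality theorems. Section IV treats rare defectives, and Section V allows a vanishing error probability. Section VI gives numerical examples, and Section VII concludes.

## II. Two-Stage Group Testing

### A. Review: Problem Formulation and the Second Stage

There are $n$ items. Each is defective with probability $p\in(0,1)$ and good with probability $q=1-p$, independently of the others. A *pool* is a nonempty set of items. Its test is positive if it contains a defective, and negative otherwise.

A two-stage procedure first tests a fixed family $\mathcal E$ of pools, called the *design*. It then tests a second family, chosen as a function of the first results. Except in Section V, the procedure must always classify every item correctly. Let $T^*(n,p)$ be the least expected number of tests. Randomization does not help, since a randomized procedure is a mixture of deterministic ones. Since $T^*$ is subadditive in $n$, the limit
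$$t(p):=\lim_{n\to\infty}T^*(n,p)/n=\inf_n T^*(n,p)/n$$
exists.

After the first stage, an item is

- *cleared* if it lies in a negative pool;
- *convicted* if it lies in a positive pool whose other members are all cleared;
- *undetermined* otherwise.

The first two classes are also called definite nondefectives and definite defectives [9]. Define the *saving* of a design by
$$S(\mathcal E):=\mathbb E[\#\text{cleared}+\#\text{convicted}]-|\mathcal E|.$$
The next reduction is standard [5], [6].

**Lemma II.1.** $T^*(n,p)=n-\max_{\mathcal E}S(\mathcal E)$.

*Proof.* It suffices to test each undetermined item individually in the second stage. Conversely, fix the first results and let $D_0$ be the set of uncleared items. The defective set $D_0$ is consistent with these results, and so is $D_0\setminus\{x\}$ for every undetermined $x$. To separate these two sets, the second stage needs a pool whose intersection with $D_0$ is $\{x\}$. Different items $x$ need different pools. ∎

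The proof also shows that an item is undetermined exactly when both of its statuses are consistent with the first results.

**Lemma II.2.** Some optimal design has no pool of size one.

*Proof.* Suppose $\{y\}\in\mathcal E$. Delete $y$ from every pool and discard the empty pools. The new results, together with the status of $y$, determine the old results. Hence an item $x\ne y$ that is undetermined under the new design was also undetermined under the old one. We lose at most one classified item and save at least one test. Repeating this step proves the lemma. ∎

From now on, lower bounds on $T^*$ are proved for such designs. We use Harris's inequality [10]: two increasing functions of independent binary variables have nonnegative covariance. Equivalently, an increasing and a decreasing function have nonpositive covariance.

### B. Performance of Disjoint Pools

Disjoint pools of size $w\ge2$ save
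$$a_w(q):=q^w-1/w$$
tests per item. Put $q_c=3^{-1/3}$ and $q_0=0.79$. Direct evaluation gives $a_3(q_0)>0.1597$ and the following upper bounds.

| $w$ | 4 | 5 | 6 | 7 | 8 | 9 | $\ge10$ |
|---|---|---|---|---|---|---|---|
| $a_w(q_0)\le$ | 0.1396 | 0.1078 | 0.0765 | 0.0492 | 0.0268 | 0.0088 | 0 |

The last column holds because $10q_0^{10}<1$ and $wq_0^w$ decreases for $w\ge4$.

**Lemma II.3.**

1. If $q\le q_c$, then $a_w(q)\le0$ for all $w\ge2$.
2. Let $q_c\le q\le q_0$ and $\theta=a_3(q)/a_3(q_0)\in[0,1]$. Then $a_w(q)\le\theta\, a_w(q_0)$ for $w\ge4$, and $a_w(q)\le a_3(q)$ for $w\ge2$.

*Proof.* Part 1 follows from $w^{1/w}\le3^{1/3}$ for integers $w$.

For $w\ge4$, the function $a_w$ is convex in the variable $q^3$, and $q^3=(1-\theta)q_c^3+\theta q_0^3$. Part 1 then gives $a_w(q)\le\theta a_w(q_0)$. By the table, this is at most $a_3(q)$. Finally, $a_2-a_3=pq^2-1/6\le4/27-1/6<0$. ∎

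## III. Optimal Procedures with Overlapping Pools

### A. Reduction to a Single Item

Let $d(y)$ be the number of negative pools containing item $y$. For $0\le\lambda\le1$, define
$$\phi_\lambda(0)=0,\qquad \phi_\lambda(1)=q,\qquad \phi_\lambda(d)=1+(d-1)\lambda p\quad(d\ge2).$$
If the smallest pool containing $y$ has size $w$, put $\lambda_y=1/(w-1)$. If $y$ lies in no pool, put $\lambda_y=0$.

**Lemma III.1.** Every design without pools of size one satisfies
$$S(\mathcal E)\le\sum_y\sigma_y,\qquad \sigma_y:=\mathbb E\big[\phi_{\lambda_y}(d(y))\mid y\text{ good}\big]-\sum_{e\ni y}\frac1{|e|}.\tag{1}$$

*Proof.* For a pool $e\ni x$, let $W_{x,e}$ be the event that every member of $e\setminus\{x\}$ lies in a negative pool not containing $x$. Let $W_x=\bigcup_{e\ni x}W_{x,e}$. This event does not depend on the status of $x$. Item $x$ is convicted exactly when it is defective and $W_x$ occurs.

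Say that $x$ is *exposed through* $e$ if $x$ is good and $W_{x,e}$ occurs. Then
$$P(x\text{ convicted})=pP(W_x)=\frac pq\,P(x\text{ exposed}).\tag{2}$$
If $x$ is exposed through $e$, then $e$ is negative, and every other member $y$ of $e$ has $d(y)\ge2$.

Fix a defective set, and distribute one unit of charge for each exposed item $x$.

- If $d(x)\ge2$, then $x$ keeps the unit.
- If $d(x)=1$, then $x$ is exposed through its only negative pool $e$. Divide the unit equally among the other $|e|-1$ members, and call $e$ a *donor*.

Only items with $d\ge2$ receive charge. A donor has exactly one member with $d=1$. It therefore gives at most $\lambda_y$ to each other member $y$, and no such $y$ is exposed through it.

Consider $y$ with $d(y)=d\ge2$. If $y$ is exposed, at most $d-1$ of its negative pools are donors, so its charge is at most $1+(d-1)\lambda_y$. Otherwise its charge is at most $d\lambda_y\le1+(d-1)\lambda_y$. Thus
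$$\#\text{exposed}\le\sum_y\big(1+(d(y)-1)\lambda_y\big)\mathbf 1_{\{d(y)\ge2\}}.$$

By (2), the expected number of cleared or convicted items is at most
$$\sum_y\mathbb E\Big[\mathbf 1_{\{d(y)\ge1\}}+\frac pq\big(1+(d(y)-1)\lambda_y\big)\mathbf 1_{\{d(y)\ge2\}}\Big].$$
The term for $y$ vanishes when $y$ is defective. Conditioning on $y$ being good turns it into the expectation in (1). Finally, $|\mathcal E|=\sum_y\sum_{e\ni y}1/|e|$. ∎

The increments $\Delta(d)=\phi_\lambda(d+1)-\phi_\lambda(d)$ are
$$\Delta(0)=q,\qquad\Delta(1)=(1+\lambda)p,\qquad\Delta(d)=\lambda p\quad(d\ge2).\tag{3}$$
They are nonincreasing when $p\le1/3$. For sizes $w_1,\dots,w_r\ge2$, let $\xi_1,\dots,\xi_r$ be independent Bernoulli variables with means $q^{w_i-1}$. Define
$$F_\lambda(w_1,\dots,w_r):=\mathbb E\,\phi_\lambda\Big(\sum_i\xi_i\Big)-\sum_i\frac1{w_i}.$$

**Lemma III.2.** Let $p\le1/3$. If the pools through $y$ have sizes $w_1,\dots,w_r$, then $\sigma_y\le F_{\lambda_y}(w_1,\dots,w_r)$.

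*Proof.* Condition on $y$ being good. Then $d(y)$ is a sum of indicators with means $q^{w_i-1}$, each increasing in the set of good items. Replace them, one at a time, by independent copies.

At any step, let $I$ be the indicator being replaced and let $N$ be the sum of the others. We have
$$\phi_{\lambda_y}(N+I)=\phi_{\lambda_y}(N)+I\Delta(N).$$
Here $I$ is increasing and $\Delta(N)$ is decreasing. Harris's inequality gives $\mathbb E[I\Delta(N)]\le\mathbb E[I]\,\mathbb E[\Delta(N)]$, so the replacement does not decrease the expectation. ∎

**Remark III.3.** Dividing the cost of a pool among its members and applying a correlation inequality item by item is the method of [6, Lemmas 2 and 3], where it is used for cleared items. Lemma III.1 is the new step that brings convicted items within its reach.

### B. Optimal Solution

**Theorem III.4.** If $p\ge p_c$, then $T^*(n,p)=n$ for every $n$. If $p<p_c$, then $T^*(n,p)<n$ for every $n\ge3$.

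*Proof.* If $p<p_c$, a single pool of size three saves $3q^3-1>0$ tests.

Suppose $p\ge p_c$. For $d\ge2$ we have $1+(d-1)p\le d(1+p)/2$, since the difference is $(d-2)q/2$. Hence $\phi_\lambda(d)\le\kappa d$ for all $d$, where $\kappa=\max\{q,(1+p)/2\}$. It follows that
$$\sigma_y\le\sum_{e\ni y}\Big(\kappa q^{|e|-1}-\frac1{|e|}\Big).$$

If $p\le1/3$, then $\kappa=q$, and every summand is nonpositive by Lemma II.3. If $p\ge1/3$, then for every $w\ge2$,
$$w\kappa q^{w-1}=(1-p^2)\,\frac w2\,q^{w-2}\le\frac w2\Big(\frac23\Big)^{w-2}\le1.$$
In both cases $\sigma_y\le0$. Lemma III.1 gives $S(\mathcal E)\le0$, and Lemmas II.1 and II.2 finish the proof. ∎

Below the cutoff point we need the following inequality.

**Lemma III.5.** Let $0.21\le p\le p_c$, $r\ge1$ and $2\le w_1\le\dots\le w_r$. With $\lambda=1/(w_1-1)$,
$$F_\lambda(w_1,\dots,w_r)\le q^3-\tfrac13 .$$

*Proof.* The proof is in Appendix A. ∎

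**Theorem III.6.** If $0.21\le p\le p_c$, then for every $n$,
$$T^*(n,p)\ge n\Big(\frac43-q^3\Big).$$
Dorfman's procedure with pools of size three attains equality when $3\mid n$. Consequently,
$$t(p)=\min\Big\{1,\ \frac43-(1-p)^3\Big\}\qquad\text{for all }p\ge0.21.$$

*Proof.* Lemmas III.2 and III.5 give $\sigma_y\le q^3-1/3$ for every item that lies in a pool. An item in no pool has $\sigma_y=0\le q^3-1/3$. Lemma III.1 now gives $S(\mathcal E)\le n(q^3-1/3)$, which is the saving of a partition into triples. The formula for $t(p)$ follows from this and Theorem III.4. ∎

## IV. A Random Design for Rare Defectives

In this section $L=\ln(1/p)$, and limits are taken along any sequence of pairs $(n,p)$ such that
$$p\to0,\qquad np/L^2\to\infty.\tag{4}$$
This covers $p=n^{-\beta}$ for every $0<\beta<1$. It also covers the limit in which $n\to\infty$ before $p\to0$.

### A. The Design

Put
$$\Lambda=\ln\frac{\ln^22}{p},\qquad r=\Big\lceil\frac{\Lambda}{\ln2}\Big\rceil,\qquad b=\Big\lceil\frac{np\Lambda}{r\ln^22}\Big\rceil.$$
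The design has $r$ layers of $b$ pools, all tested in the first stage. In each layer, every item joins one uniformly chosen pool. All choices are independent, and empty pools are discarded. Under (4) we have $r\to\infty$, $r^2=o(np)$ and $b\sim np/\ln2$. The number of pools is at most
$$rb\le\frac{np\Lambda}{\ln^22}+o(np).\tag{5}$$

Designs of this kind, and the device of conditioning on the positive pools, are standard [6], [8], [11]. What is needed here is an analysis accurate to $o(np)$.

### B. Analysis of the Undetermined Items

Let $U_0$ be the set of good items that are not cleared. Probabilities now include the randomness of the design.

**Lemma IV.1.** $\mathbb E|U_0|\le(1+o(1))\,np/\ln^22$. The same bound holds conditionally on a given item being defective.

*Proof.* Given $k$ defectives, a good item is uncleared with probability $h(k)^r$, where
$$h(k)=1-(1-1/b)^k=1-e^{-\vartheta k/(np)},\qquad\vartheta:=-np\ln(1-1/b).$$
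Let $\eta=r\ln2-\Lambda\in[0,\ln2)$. Then $\vartheta=(1+\eta/\Lambda)\ln2+O(1/(np))$. Expanding $\ln(1-e^{-\vartheta})$ at $\ln2$, where its derivative is $1$, gives
$$r\ln h(np)=-r\ln2+r(\vartheta-\ln2)+o(1)=-\Lambda+o(1).$$

The function $r\ln h(k)$ is increasing and concave in $k$. Its derivative at $k=np$ is
$$\tau=\frac r{np}\cdot\frac{\vartheta}{e^\vartheta-1}\le\frac r{np}.$$
Thus $h(k)^r\le h(np)^re^{\tau(k-np)}$. In both cases of the lemma, $k$ is stochastically at most $1+\mathrm{Bin}(n,p)$. Hence
$$\mathbb E\,h(k)^r\le h(np)^r\exp\big(\tau+np(e^\tau-1-\tau)\big)=(1+o(1))e^{-\Lambda},$$
because $np\tau^2\le r^2/(np)\to0$. Multiplying by $n$ proves the lemma. ∎

**Lemma IV.2.** A given defective item is convicted with probability $1-o(1)$.

*Proof.* Let $x$ be defective. Call a layer *favorable* if $x$ is the only defective in its pool and the layer has at least $b/4$ positive pools.

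With probability $1-o(1)$, the number of defectives is $k=(1+o(1))np$. Condition on such a defective set. The layers are then independent. In each layer, $x$ is the only defective in its pool with probability $(1-1/b)^{k-1}\to1/2$. The number of positive pools has mean $(1/2+o(1))b$. Its variance is at most $b$, since occupancy indicators are pairwise negatively correlated. Each layer is therefore favorable with probability $1/2+o(1)$, and at least $r/4$ layers are favorable with probability $1-o(1)$.

Fix $C>0$. By Lemma IV.1 and Markov's inequality, $|U_0|\le Cb$ except with probability at most $2/C+o(1)$.

Now condition on the defective set, the pools of the defectives, and the set $U_0$. In each layer, each member of $U_0$ is uniform over the positive pools. These choices remain independent across items and layers.

In a favorable layer, $x$ is convicted if its pool contains no member of $U_0$. When $|U_0|\le Cb$ and $b$ is large, this has probability at least $(1-4/b)^{Cb}\ge e^{-5C}$. Therefore
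$$P(x\text{ not convicted}\mid x\text{ defective})\le\frac2C+(1-e^{-5C})^{r/4}+o(1).$$
Since $r\to\infty$ and $C$ is arbitrary, the lemma follows. ∎

### C. The Random Design vs. the Lower Bound

Put $K=\ln^22/p+L$. For every $p\in(0,1)$ and every integer $w\ge2$,
$$w\ln\frac1{1-q^{w-1}}\le K.\tag{6}$$
To see this, write $s=q^{w-1}$. Then
$$(w-1)\ln\frac1{1-s}=\frac{\ln s\,\ln(1-s)}{\ln(1/q)}\le\frac{\ln^22}{p},$$
and $\ln\frac1{1-s}\le L$ because $s\le q$.

**Theorem IV.3.** Under (4),
$$T^*(n,p)=\frac{np}{\ln^22}\big(L+1+2\ln\ln2+o(1)\big).$$

*Proof.* By (5) and Lemmas IV.1 and IV.2, the random design has expected total cost at most $np(\Lambda+1+o(1))/\ln^22$. Some fixed design does at least as well.

The lower bound is due to Mézard and Toninelli [6], and we recall the argument. For an item $y$, put $u=\sum_{e\ni y}\ln\frac1{1-q^{|e|-1}}$. By (6), its share $\sum_{e\ni y}1/|e|$ of the first stage is at least $u/K$. By Harris's inequality, it is good and uncleared with probability at least $qe^{-u}$. Hence
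$$\frac{T^*(n,p)}n\ge\min_{u\in\mathbb R}\Big(\frac uK+qe^{-u}\Big)=\frac{1+\ln(qK)}K=\frac p{\ln^22}\big(\Lambda+1+o(1)\big).$$
Since $\Lambda=L+2\ln\ln2$, the two bounds give the theorem. ∎

## V. Extension: Vanishing Error Probability

We now fix $p$ and allow the output to differ from the defective set with probability $\varepsilon$. The second stage may then use fewer tests than Lemma II.1 requires. We show that this saves only $o(n)$ tests when $\varepsilon\to0$. The proof adapts the disguised-item argument that [4] gives for one stage.

**Theorem V.1.** Suppose a two-stage procedure uses $T$ tests and has error probability $\varepsilon$. With $K$ as in (6), for every $\delta>0$,
$$(1+\delta)\,\mathbb E[T]\ge T^*(n,p)-\frac{n\varepsilon e^{K/\delta}}{\min\{p,q\}}.$$
In particular, if $\varepsilon\to0$ as $n\to\infty$, then $\liminf\mathbb E[T]/n\ge t(p)$.

*Proof.* The proof is in Appendix B. ∎

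Thus the asymptotic cutoff point and the formula for $t(p)$ in Theorem III.6 are unchanged under a vanishing error probability.

## VI. Numerical Examples

The first example compares the optimum with the entropy lower bound, both in tests per item.

| $p$ | 0.21 | 0.25 | 0.30 | 0.35 |
|---|---|---|---|---|
| Entropy bound | 0.741 | 0.811 | 0.881 | 0.934 |
| Two-stage optimum $t(p)$ | 0.840 | 0.911 | 0.990 | 1 |

For $p_c\le p<(3-\sqrt5)/2$, a second stage gives no saving, but a third does. In Ungar's procedure [3], one tests a pair. If it is positive, one tests the first member, and if that is also positive, the second. This uses $3-q-q^2<2$ tests per pair on average.

The second example shows the effect of convicted items. Take as items the 15 edges of the complete graph on six vertices. For each vertex, form the pool of its five incident edges.

An item is cleared with probability $q(1-(1-q^4)^2)$. It is convicted exactly when it is the only defective, which has probability $pq^{14}$. The saving per item is
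$$q\big(1-(1-q^4)^2\big)+pq^{14}-\tfrac25.$$
At $p=0.135$ this is about $0.3151$, whereas the best disjoint pools save about $0.3139$. Without the term $pq^{14}$, the saving would be only $0.2974$. Hence the constant $0.21$ in Theorem III.6 cannot be replaced by $0.135$. We do not claim that $0.21$ is the best constant.

## VII. Conclusion

We have shown that the cutoff point for two-stage group testing is $1-3^{-1/3}$, and that Dorfman's procedure is optimal between $0.21$ and this point, even against overlapping pools. Both conclusions persist asymptotically under a vanishing error probability. For rare defectives, we have determined the optimal cost to second order. The exact value of $t(p)$ for fixed $p<0.21$ remains open.

## Appendix A: Proof of Lemma III.5

Throughout, $0.69<q_c\le q\le q_0=0.79$. Keep $\lambda$ fixed and consider deleting one entry $w$ from the list of sizes. Let $N$ be the sum of the variables $\xi_i$ of the other entries. The deletion lowers $F_\lambda$ by $q^{w-1}\mathbb E\Delta(N)-1/w$. It therefore does not decrease $F_\lambda$ if
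$$wq^{w-1}\,\mathbb E\Delta(N)\le1.\tag{7}$$
Also, $F_\lambda(w)=a_w(q)\le a_3(q)$ by Lemma II.3, and the empty list has value $0\le a_3(q)$.

**Case 1: $w_1\in\{2,3\}$.** Keep the entry $w_1$ and consider any other entry $w$. Since $N\ge\xi_1$, (3) gives
$$\mathbb E\Delta(N)\le q(1-q^{w_1-1})+(1+\lambda)pq^{w_1-1}.$$
The right side equals $3pq$ if $w_1=2$. It equals $pq(1+5q/2)\le3pq$ if $w_1=3$. So (7) follows from $wpq^w\le1/3$, which we now check.

- For $w\le4$, maximizing over $p$ gives $wpq^w\le(w/(w+1))^{w+1}\le(4/5)^5<1/3$.
- For $w\ge5$, the expression decreases in both $w$ and $p$ on our range. It is at most $5(0.21)(0.79)^5<0.324$.

We may therefore delete all entries except $w_1$, which settles this case.

**Case 2: $w_1\ge4$.** Since $\phi_\lambda$ increases with $\lambda$, it suffices to bound $F_{1/3}$. An entry $w\ge10$ satisfies (7), because $\Delta\le q$ and $wq^w\le1$. We may thus assume that all entries lie in $\{4,\dots,9\}$.

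*Step 1: reduction to two entries.* Suppose that at least three entries remain. Let $w$ be the largest and put $s=q^{w-1}$. Then $N$ stochastically dominates $\mathrm{Bin}(2,s)$, so by (3),
$$\mathbb E\Delta(N)\le q(1-s)^2+\frac{4p}3\cdot2s(1-s)+\frac p3s^2 .$$
The left side of (7) is therefore at most
$$wq\cdot s(1-s)^2+(wps)\cdot\frac{s(8-7s)}3.\tag{8}$$
Maximizing over $p$ gives $wps\le(1-1/w)^{w-1}$. This is at most $27/64$ for $w\ge4$, and at most $0.402$ for $w\ge6$.

For $w=4,5$, use $s(1-s)^2\le4/27$ and $s(8-7s)/3\le16/21$. Then (8) is at most $0.586+0.322<1$.

For $6\le w\le9$, we have $s\le q_0^{w-1}<1/3$. Both $s(1-s)^2$ and $s(8-7s)$ increase on $[0,1/3]$. Substituting $q_0$ for $q$, $q_0^{w-1}$ for $s$ and $0.402$ for $wps$ gives the following upper bounds.

| $w$ | 6 | 7 | 8 | 9 |
|---|---|---|---|---|
| First term of (8) | 0.700 | 0.771 | 0.793 | 0.777 |
| Second term of (8) | 0.242 | 0.206 | 0.172 | 0.142 |

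Every column sums to less than $1$, so (7) holds. After repeated deletions, at most two entries remain.

*Step 2: two entries.* Let $4\le w\le w'\le9$ and $W=w+w'$. Since $2\phi_{1/3}(1)-\phi_{1/3}(2)=(7q-4)/3$, we have
$$F_{1/3}(w,w')=R(q)-\frac1w-\frac1{w'},\qquad R(q):=q^w+q^{w'}-\frac{7q-4}3\,q^{W-2}.$$
As $7q>4$, Lemma II.3 gives
$$F_{1/3}(w,w')\le a_w(q)+a_{w'}(q)\le\theta\big(a_w(q_0)+a_{w'}(q_0)\big).$$
By the table in Section II-B, this is at most $\theta a_3(q_0)=a_3(q)$ for all but seven pairs. For those pairs, direct evaluation at $q=q_0$ gives the following upper bounds.

| $(w,w')$ | (4,4) | (4,5) | (4,6) | (4,7) | (4,8) | (5,5) | (5,6) |
|---|---|---|---|---|---|---|---|
| $F_{1/3}\le$ | 0.1551 | 0.1493 | 0.1386 | 0.1276 | 0.1180 | 0.1381 | 0.1231 |

All are below $a_3(q_0)$. Put $c=1/w+1/w'-1/3$, which is positive for these seven pairs. The required inequality is
$$R(q)\le q^3+c,\tag{9}$$
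and we have just verified it at $q_0$. It remains to extend it to $q\in[q_c,q_0]$.

For the pair $(4,4)$,
$$\frac{d}{dq}\big(R(q)-q^3\big)=q^2\Big(8q-3-\frac{q^3(49q-24)}3\Big)\ge q^2(2.52-2.42)>0.$$
Hence (9) holds on the whole interval.

For the other six pairs, $W\ge9$. Using $q^w\ge q^{w'}$ and $q^{w-2}\le0.625$, we get
$$\begin{aligned}
qR'(q)-3R(q)&=(w-3)q^w+(w'-3)q^{w'}-q^{W-2}\Big(\frac{7q}3+(W-5)\frac{7q-4}3\Big)\\
&\ge q^{w'}\Big(W-6-0.625\big(1.85+0.51(W-5)\big)\Big)>0.
\end{aligned}$$
Thus $R(q)/q^3$ is increasing, and
$$R(q)\le(q/q_0)^3(q_0^3+c)\le q^3+c.$$
This proves (9) and the lemma. ∎

## Appendix B: Proof of Theorem V.1

The claimed inequality is linear in $\mathbb E[T]$ and $\varepsilon$, so we may assume that the procedure is deterministic. Let $m_1$ be the number of first-stage pools. Fix a first-stage outcome $o$. Let $U$ be its set of undetermined items, and let $m_2$ be the number of second-stage pools that follow it.

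Consider the pools of either stage that meet $U$ and contain no convicted item. Call the intersection of such a pool with $U$ a *trace*. Every first-stage trace comes from a positive pool. It has at least two members, since otherwise its only member would be convicted.

Given $o$, the statuses outside $U$ are fixed. The statuses in $U$ follow the product distribution, conditioned on the event that every first-stage trace contains a defective. This event is increasing in the defective set.

Let $U'$ be the set of $x\in U$ for which $\{x\}$ is not a trace. Then $|U'|\ge|U|-m_2$. For $x\in U'$, let $V_x$ be the event that every trace containing $x$ contains a defective other than $x$. This event is also increasing, and it does not depend on the status of $x$. Harris's inequality, used first to remove the conditioning and then to separate the traces, gives
$$P(V_x\mid o)\ge\prod_{\text{traces }f\ni x}\big(1-q^{|f|-1}\big).$$
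Taking logarithms, summing over $x\in U'$ and applying (6) to each trace, we obtain
$$\sum_{x\in U'}\ln\frac1{P(V_x\mid o)}\le K(m_1+m_2).$$

Call $o$ *deficient* if $|U|-m_2>\delta(m_1+m_2)$. For a deficient outcome, some $x\in U'$ has $P(V_x\mid o)\ge e^{-K/\delta}$.

On $V_x$, changing the status of $x$ changes no result in either stage. The configurations in $V_x$ with outcome $o$ therefore form pairs, and the procedure errs on at least one member of each pair. Each member carries at least a fraction $\min\{p,q\}$ of the probability of its pair. It follows that
$$P(\text{the outcome is deficient})\le\frac{\varepsilon e^{K/\delta}}{\min\{p,q\}}.$$

On all other outcomes, $m_1+|U|\le(1+\delta)(m_1+m_2)$. On deficient outcomes, $m_1+|U|\le m_1+n$. By Lemma II.1,
$$T^*(n,p)\le m_1+\mathbb E|U|\le(1+\delta)\,\mathbb E[T]+\frac{n\varepsilon e^{K/\delta}}{\min\{p,q\}}.$$
The last assertion of the theorem follows on dividing by $n$, letting $n\to\infty$ and then letting $\delta\to0$. ∎
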